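# Blow-up profiles for $u_t-\Delta u=f(u)$ without symmetry or asymptotic scale invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G(u)=\int_u^\infty ds/f(s)$. Chabi recently found the blow-up profile of radially decreasing solutions when $f'G$ converges at a prescribed logarithmic rate. We classify the space-time profiles without symmetry and without any rate. For time-increasing solutions with compact blow-up set and convex $f$, in any dimension, $f'G$ need not converge at all. In the radially decreasing case we prove
$$G(u(x,t))\sim T-t+\frac{|x|^2}{4\log f(G^{-1}(|x|^2))}.$$
This sharpens the known formula for super-exponential $f$. It also shows that the previously known universal profile can fail when $f'G$ oscillates.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a domain and $T<\infty$. Let $u>0$ be a classical solution of
$$u_t-\Delta u=f(u)\quad\text{in }\Omega\times(0,T).$$
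No boundary condition is imposed. The blow-up set $S$ consists of the points $a\in\Omega$ such that $u$ is unbounded near $(a,T)$.

Throughout, $f\in C^1([0,\infty))$ is positive on $(0,\infty)$, $G(u)=\int_u^\infty ds/f(s)$ is finite for $u>0$, and
$$\tfrac12<\liminf_{u\to\infty}f'(u)G(u)\le\limsup_{u\to\infty}f'(u)G(u)<\infty. \tag{H}$$
We put
$$q_*=\max\Big\{1,\frac{n+2}4\Big\},\qquad \Lambda(\tau)=\log f(G^{-1}(\tau)).$$
Under (H), $\Lambda(\tau)\asymp|\log\tau|$ as $\tau\to0$. If $f'G\to q$, then $\Lambda(\tau)\sim q|\log\tau|$.

A point $a\in S$ is of *type I* if $G(u)\ge c(T-t)$ near $(a,T)$ for some $c>0$. It is of *ODE type* if, in addition,
$$\frac{G(u(a+y\sqrt{T-t},t))}{T-t}\to1\quad\text{as }t\to T,\text{ locally uniformly in }y.$$

### Previous results

The best known profile theorem for general $f$ is that of Chabi [C1]. Its assumptions are:

- $\Omega=\mathbb R^n$, and $u$ is radial, nonincreasing in $|x|$ and nonconstant;
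- $f$ is $C^2$ and $f/\log f$ is convex near infinity;
- $f'G=q+o(|\log G|^{-\alpha})$ for some $q\ge1$ and $\alpha>1/2$;
- either $u_t\ge0$ or $q>q_*$.

Its conclusion is
$$u(x,t)=(1+o(1))\,G^{-1}\Big(T-t+\frac{|x|^2}{4q|\log|x|^2|}\Big)\quad\text{as }(x,t)\to(0,T). \tag{1.1}$$
It extends [CS] and [C2], which treat $u^pL(u)$ and $e^uL(e^u)$ for suitable slowly varying $L$.

Without symmetry, Fujishima, Ichiya and Ioku [FII] proved that type I blow-up is of ODE type when $q\ge q_*$, under essentially the same rate condition. Their theorem concerns only the region $|x-a|=O(\sqrt{T-t})$. Choi and Huang [CH] obtained ODE type for time-increasing solutions with $f=u^p$ in bounded convex domains.

Nonradial profiles have been classified for the model nonlinearities [FK, FL, HV, V1, V2] and for lower order perturbations of subcritical powers [Ng, NZ].

### New results

**Theorem A.** *Assume (H), $S\ne\Omega$, and one of the following:*

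- *(a) $f$ is $C^2$ and convex near infinity, $u_t\ge0$, and $S$ is compact;*
- *(b) $f'G\to q>q_*$;*
- *(c) $f'G\to q_*$, and every blow-up point is of type I.*

*Then every $a\in S$ is of ODE type, and one of the following holds as $(x,t)\to(0,T)$.*

*(I) There is an orthogonal projection $\Pi\neq0$ such that*
$$G(u(a+x,t))=T-t+\frac{|\Pi x|^2}{4\Lambda(|x|^2)}+o\Big(T-t+\frac{|x|^2}{\Lambda(|x|^2)}\Big).$$

*(II) There is a nonzero homogeneous polynomial $P\ge0$, of even degree $m\ge4$, such that*
$$G(u(a+x,t))=T-t+P(x)+o(T-t+|x|^m).$$

**Theorem B.** *Assume (H). Let $\Omega$ be $\mathbb R^n$ or a ball centred at $0$. Let $u$ be radial, with $u_r\le0$, $u_r\not\equiv0$ and $0\in S$. Assume (b), or (c), or*

- *(a′) $f$ is $C^2$ and convex near infinity, and either $n=1$ or $u_t\ge0$ near $(0,T)$.*

*Then $S=\{0\}$ and*
$$G(u(x,t))=(1+o(1))\Big(T-t+\frac{|x|^2}{4\Lambda(|x|^2)}\Big)\quad\text{as }(x,t)\to(0,T). \tag{1.2}$$

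Both theorems rest on a local result that needs only (H).

**Theorem C.** *Assume (H), and let $a$ be a blow-up point of ODE type. Then (I) holds, or (II) holds, or $S$ contains a neighbourhood of $a$.*

Theorem B contains the theorem of [C1]. Indeed, convexity of $f/\log f$ implies convexity of $f$ near infinity. Also (1.2) implies (1.1) when $f'G\to q$, because $(fG)'=f'G-1$ gives $fG\le Cu$ for large $u$. The improvements are as follows.

1. **No symmetry.** Theorem A applies to nonradial solutions in arbitrary domains.

2. **No rate.** For example, $f=u^p\exp((\log u)^\nu)$ is allowed for all $0<\nu<1$, whereas [C1] needs $\nu<1/2$. Proposition 4 also removes the rate condition from [FII]. Cases (b) and (c) require neither convexity nor a second derivative.

3. **A sharper conclusion.** For $f=e^{u^2}$, formula (1.1) says only that $u^2\sim|\log(T-t+|x|^2)|$. It detects neither the logarithmic correction nor the constant $4$. Formula (1.2) detects both:
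$$u^2+\log(2u)=-\log\Big(T-t+\frac{|x|^2}{4|\log|x|^2|}\Big)+o(1).$$

4. **No limit $q$, and new profiles.** Let $f=u^{3+\sin\log\log u}$ for large $u$. Then $p(u)=uf'/f$ lies in $[3-\sqrt2,3+\sqrt2]$ and $up'\to0$. Hence $f$ is convex near infinity, $G\sim u/((p-1)f)$, and (H) holds. The ratio $\Lambda(\tau)/|\log\tau|$ oscillates between $4/3$ and $2$. By (1.2), the quantity $G(u(x,T))\,|\log|x|^2|/|x|^2$ has lower limit $1/8$ and upper limit $3/16$. So (1.1) fails for every $q$.

5. **Dimension one.** Under the other hypotheses of [C1], no monotonicity in time is needed, even when $q=1$.

In the borderline case (c), type I remains an assumption.

**Method.** We work with $G(u)$, as in [C1, FII]. The spectral analysis follows the strategy of Filippas, Kohn, Liu, Herrero and Velázquez. The main new point is the recursion (4.6). Its coefficient is an increment of $\Lambda$, and its error is cubic even though $f'G$ is only bounded and continuous. The quantity $\log f$ already appears in the one-sided bound [CS, Theorem 3.1]. We use no result of [C1].

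## 2. Local estimates

Write $\tau=T-t$, $v=G(u)$, $h=f\circ G^{-1}$, and $Q(v)=vf'(G^{-1}(v))=-v\Lambda'(v)$. Then
$$v_t-\Delta v=-1-Q(v)\frac{|\nabla v|^2}{v}. \tag{2.1}$$

In this section $0$ is a type I blow-up point. Fix $R,\tau_0,\bar v>0$ and $c_0\in(0,1)$ such that
$$c_0\tau\le v\le\bar v\quad\text{on }\overline B_{4R}\times[T-\tau_0,T).$$
We can take $\bar v<G(0^+)$, because $u$ is positive and supercaloric.

By (H), there are $q_->1/2$ and $q_+\ge1$ such that $|Q|\le q_+$ on $(0,\bar v]$ and $Q\ge q_-$ near $0$. Thus
$$c\,(v_2/v_1)^{q_-}\le h(v_1)/h(v_2)\le(v_2/v_1)^{q_+}\qquad(0<v_1\le v_2\le\bar v). \tag{2.2}$$
In particular $\sqrt\tau\,h(\tau)\to\infty$, and $G^{-1}(\tau)=G^{-1}(\bar v)+\int_\tau^{\bar v}h\le C\sqrt\tau\,h(\tau)$. We take $\tau_0$ small.

**Lemma 1.** *In $B_{3R}\times[T-\tau_0,T)$ we have $|\nabla u|\le C\sqrt\tau\,h(\tau)$. Consequently $|\nabla v|\le C_M\sqrt\tau$ wherever $v\le M\tau$.*

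*Proof.* Take $\chi_0\in C_c^\infty(B_{4R})$ equal to $1$ on $B_{7R/2}$. Apply Duhamel's formula to
$$(\partial_t-\Delta)(\chi_0u)=\chi_0f(u)-2\operatorname{div}(u\nabla\chi_0)+u\Delta\chi_0.$$
The last two terms are supported away from $B_{3R}$, and $u\le C\tau^{-q_+}$. By Gaussian decay they contribute $O(1)$ to $\nabla u$ in $B_{3R}$. Since $f(u)\le Ch(\tau)$ and $q_->1/2$, (2.2) gives
$$|\nabla u|\le C+Ch(\tau)\int_\tau^\infty(\sigma-\tau)^{-1/2}(\tau/\sigma)^{q_-}d\sigma\le C\sqrt\tau\,h(\tau).$$
The second claim follows from $|\nabla v|=|\nabla u|/h(v)$. ∎

The next lemma is a nondegeneracy criterion in the spirit of [GK2]; see also [FII].

**Lemma 2.** *There are $K,L,c_1>0$ with the following property. Let $|x_0|\le R$ and let $\lambda>0$ be small. If $v(\cdot,T-\lambda)\ge K\lambda$ on $B_{L\sqrt\lambda}(x_0)$, then $v\ge c_1\lambda$ on $B_{\sqrt\lambda}(x_0)\times[T-\lambda,T)$.*

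*Proof.* Parabolic rescaling preserves the form of (2.1) and the constants $q_+,c_0$. So assume $x_0=0$, $T=0$ and $\lambda=1$. With $m=q_+$, the function $U=v^{-m}$ satisfies $U_t-\Delta U\le mU^{1+1/m}$.

Fix $x_1\in B_2$, and put $w(y,s)=|t|^mU(x_1+y\sqrt{|t|},t)$ with $s=-\log|t|\geq0$. Then $w\le c_0^{-m}$ and
$$\mathcal Mw:=w_s-\Delta w+\tfrac12y\cdot\nabla w+mw\le mw^{1+1/m}.$$
Set $\beta=2m/c_0$, $A=8\beta(n+2\beta)$ and
$$\bar w=\epsilon e^{-(m-1/2)s}(A+|y|^2)^\beta.$$
Take $\epsilon$ so small that $m\bar w^{1/m}<1/4$ for $|y|^2\le A$. Direct computation gives
$$\mathcal M\bar w\ge\Big(\frac14+\frac{\beta|y|^2}{A+|y|^2}\Big)\bar w.$$
Hence $\mathcal M\bar w>m\bar w^{1+1/m}$ wherever $\bar w\le c_0^{-m}$.

Choose $K$ and $L>2$ with $K^{-m}<\epsilon$ and $\epsilon(L-2)^{2\beta}>c_0^{-m}$. Then $w<\bar w$ on the parabolic boundary of $\{s\geq0,\ |y|\le(L-2)e^{s/2}\}$, and there can be no first contact point. Evaluating at $y=0$ gives $U\le C|t|^{-1/2}$ on $B_2\times[-1,0)$.

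Now $mU^{1/m}\le C|t|^{-1/2}$, which is integrable in time. After multiplication by a function of $t$ bounded above and below, $U$ is a nonnegative subcaloric function with bounded $L^1$ norm. The local maximum estimate bounds $U$ on $B_1\times[-1/2,0)$. For $t\le-1/2$ it is already bounded. ∎

Since $0\in S$, Lemma 2 implies
$$\min_{|x|\le L\sqrt\lambda}v(x,T-\lambda)\le K\lambda\quad\text{for all small }\lambda. \tag{2.3}$$
By Lemma 1, $v(\cdot,T-\lambda)\le2K\lambda$ on a ball of radius $c\sqrt\lambda$ around a minimum point. As $u$ is positive and supercaloric, $u\ge cG^{-1}(2K\lambda)$ on $B_{\sqrt\lambda}\times[T-\lambda/2,T)$. Therefore
$$u(x,t)\to\infty\quad\text{as }(x,t)\to(0,T). \tag{2.4}$$

### Rescaled limits

Given $x_k\to0$ and $\lambda_k\to0^+$, define
$$v_k(x,t)=\frac{v(x_k+\sqrt{\lambda_k}x,\,T+\lambda_kt)}{\lambda_k},\qquad h_k(z)=\frac{h(\lambda_kz)}{h(\lambda_k)},\qquad u_k=\int_{v_k}^1h_k.$$
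Thus $u_k$ is $(u-G^{-1}(\lambda_k))/(\lambda_kh(\lambda_k))$ in the new variables, and $(\partial_t-\Delta)u_k=h_k(v_k)$. For $|x|\le R/\sqrt{\lambda_k}$ and $-\tau_0/\lambda_k\le t<0$,
$$v_k\ge c_0|t|,\quad 0<h_k(v_k)\le Ch_k(|t|),\quad|\nabla u_k|\le C|t|^{1/2}h_k(|t|),\quad u_k\ge-C\lambda_k^{-1/2}. \tag{2.5}$$

Along a subsequence, $h_k\to h_\infty$ locally uniformly on $(0,\infty)$. Put $\Psi(z)=\int_z^1h_\infty$, and define $f_\infty$ by $f_\infty(\Psi(z))=h_\infty(z)$. If $\Psi(\infty)$ is finite, set $f_\infty=0$ and $\Psi^{-1}=\infty$ on $(-\infty,\Psi(\infty)]$. The function $f_\infty$ is nondecreasing, with Lipschitz constant at most $q_+/z$ on $(-\infty,\Psi(z)]$. It is convex if $f$ is convex near infinity.

Suppose that, at some fixed negative time, $v_k$ is bounded along a bounded sequence of points. By (2.5) and parabolic estimates, a subsequence of $(u_k,\nabla u_k)$ converges locally uniformly. The limit $u_\infty$ is a classical solution of
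$$\partial_tu_\infty-\Delta u_\infty=f_\infty(u_\infty)\quad\text{in }\mathbb R^n\times(-\infty,0),$$
and $v_k\to v_\infty:=\Psi^{-1}(u_\infty)\in(0,\infty]$.

By (2.3), such limits always exist when $x_k=0$. We then call them *tangent flows*. They satisfy
$$\min_{|x|\le L\sqrt{|t|}}v_\infty(x,t)\le K|t|\qquad(t<0). \tag{2.6}$$
The point $0$ is of ODE type exactly when $v_\infty=|t|$ for every tangent flow.

**Lemma 3.** *Suppose $v_k(\cdot,-1)\to1+b$ locally uniformly, where $b>-1$ is a constant. Then $b\ge0$, and $v_k(0,t)\to b+|t|$ uniformly for $-1\le t<0$.*

*Proof.* We may pass to subsequences. The differences $u_\infty(\cdot+e,t)-u_\infty(\cdot,t)$ vanish at $t=-1$. On compact time intervals they are bounded and solve a linear equation with bounded potential. So they vanish for $t\ge-1$, and $v_\infty=b+|t|$ there. The type I bound gives $b\ge0$. It remains to treat times near $0$.

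Fix $\theta,\epsilon\in(0,1)$. For large $k$, the caloric function
$$\Psi(b+\theta)-\epsilon\big(1+|x|^2+2n(t+\theta)\big)$$
lies below $u_k$ on the parabolic boundary of $B_{R/\sqrt{\lambda_k}}\times[-\theta,0)$. At $t=-\theta$ this follows from local convergence and the gradient bound. On the lateral boundary it follows from the last bound in (2.5). Comparing, and then letting $\epsilon\to0$, we get
$$\limsup_{k\to\infty}\ \sup_{B_1\times[-\theta,0)}v_k\le b+\theta.$$
This proves the lemma if $b=0$.

If $b>0$, take $\theta<b/K$. Lemma 2 gives $v_k\ge c_1\theta$ on $B_{\sqrt\theta}\times[-\theta,0)$. On this cylinder $u_k$ and $(\partial_t-\Delta)u_k$ are therefore uniformly bounded. Interior Hölder estimates make $v_k(0,\cdot)$ equicontinuous up to $t=0$, and the claim follows. ∎

## 3. Blow-up points are of ODE type

Let $d\gamma=(4\pi)^{-n/2}e^{-|y|^2/4}dy$. We write $\|\cdot\|_p$ for the norm of $L^p(\gamma)$, and $\|\cdot\|=\|\cdot\|_2$.

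**Proposition 4.** *If $f'G\to q\ge q_*$, then every type I blow-up point is of ODE type.*

*Proof.* We apply the Giga–Kohn energy to tangent flows rather than to $u$. This is why no rate is needed.

For a tangent flow, $h_\infty(z)=z^{-q}$. Put $V=v_\infty/|t|$, $y=x/\sqrt{|t|}$ and $s=-\log|t|\in\mathbb R$.

If $q=1$, let $w=-\log V$ and $b(w)=e^w-1$.

If $q>1$, then $fG/u\to q-1$, so positivity of $u$ gives $u_\infty\ge-1/(q-1)=\Psi(\infty)$. In this case let
$$w=\Big(\frac{q-1}{V}\Big)^{q-1}\ge0,\qquad p=\frac q{q-1},\qquad b(w)=w^p-\frac w{p-1}.$$

In both cases
$$w_s=\Delta w-\tfrac12y\cdot\nabla w+b(w)\quad\text{in }\mathbb R^n\times\mathbb R.$$
By (2.5) and (2.6), $w\le C$, $|\nabla w|\le C$ and $|w|\le C(1+|y|)$. So the energy $\int(\frac12|\nabla w|^2-\int_0^wb)\,d\gamma$ is bounded. Its derivative is $-\|w_s\|^2$. Hence, along suitable sequences $s\to+\infty$ and $s\to-\infty$, $w$ converges in $C^1_{\rm loc}$ to steady states with the same bounds, and the energies converge.

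If $q>1$, the condition $q\ge q_*$ means $(n-2)p\le n+2$. In this range every bounded steady state is constant [GK1, Theorem 1]. The zero state is excluded by (2.6).

If $q=1$, then $n\le2$, and we use the Pohozaev identity (cf. [L]). Multiply the stationary equation by $y\cdot\nabla w-|y|^2/2+n$ and integrate against $\gamma$. This gives
$$\int(|y|^2+4-2n)|\nabla w|^2d\gamma=0.$$
So the steady state is constant, and hence equal to $0$.

In each case both limiting states correspond to $V=1$. The energy is therefore constant in $s$, and $V\equiv1$. ∎

**Proposition 5.** *Under assumption (a), every blow-up point is of ODE type.*

*Proof.* **Step 1: type I** (the argument of [FM]). We may assume $S\neq\emptyset$. Choose an open set $D$ with $S\subset D\Subset\Omega$. Since $f'$ is bounded below, $e^{Ct}u_t$ is nonnegative and supercaloric, and it is not identically zero. So $u_t\ge c>0$ on $\overline D\times[t_1,T)$ for some $t_1<T$.

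Take $M$ larger than the values of $u$ on the parabolic boundary of this cylinder, and such that $f''\ge0$ on $[M,\infty)$. For any constant $\theta\ge0$, the function $J=u_t-\theta f(u)$ satisfies
$$J_t-\Delta J\ge f'(u)J\quad\text{in }\{u>M\}. \tag{3.1}$$
For small $\varepsilon>0$ we have $u_t\ge\varepsilon f(u)$ where $u\le M$. By (3.1), this holds in the whole cylinder. Thus $v_t\le-\varepsilon$ and $v\ge\varepsilon\tau$.

**Step 2: $u_t\ge(1-o(1))f(u)$ as $u\to\infty$.** We rescale along an extremal sequence, as White [W] does for mean convex flows. Let $\theta(\lambda)$ be the infimum of $u_t/f(u)$ over the part of the cylinder where $v\le\lambda$. Suppose, for contradiction, that $\theta:=\theta(0^+)<1$.

Choose $(x_k,t_k)$ with $\lambda_k=v(x_k,t_k)\to0$ along which $u_t/f(u)\to\theta$. After passing to a subsequence and translating, $x_k\to0\in S$. Rescale as in Section 2. The rescaled times $t_k'$ lie in $[-1/\varepsilon,0)$.

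Fix $\sigma>\max(1/\varepsilon,1/c_1)$. Since $v_k(0,t_k')=1$, Lemma 2 shows that $v_k(\cdot,-\sigma)\le K\sigma$ somewhere in $B_{L\sqrt\sigma}$. So a limit exists, and $g=v_\infty(\cdot,-\sigma)$ is finite on some ball $B$.

Put
$$J_k=\partial_tu_k-\theta(\sqrt{\lambda_k})\,h_k(v_k).$$
Then $J_k(0,t_k')\to0$. Where $v_k\le\lambda_k^{-1/2}$ we have $J_k\ge0$. Elsewhere $J_k\ge-h_k(v_k)\ge-C\lambda_k^{1/4}$.

By (2.4) and (3.1), $(\partial_t-\Delta)J_k\ge(Q/v_k)J_k$ with $0<Q\le q_+$, on any bounded subset of $\{t<0\}$ once $k$ is large. So both $J_k$ and $(\partial_t-\Delta)J_k$ are at least $-o(1)$ there, uniformly up to $t=0$. Comparison with the Dirichlet heat kernel $\Gamma$ of any ball $B_\rho$ gives
$$\int_{B_\rho}\Gamma(0,x,t_k'-t)\,|J_k(x,t)|\,dx\le J_k(0,t_k')+o(1)\to0,$$
locally uniformly for $t<-1/\varepsilon$.

Hence $\partial_tu_\infty=\theta f_\infty(u_\infty)$ for these $t$. It follows that $v_\infty=g(x)-\theta(t+\sigma)$ on $B\times(-\infty,-\sigma]$. Passing to the limit in (2.1), we obtain there, in distributions,
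$$q_-\frac{|\nabla g|^2}{v_\infty}\le\Delta g+\theta-1\le q_+\frac{|\nabla g|^2}{v_\infty}.$$
The middle term is independent of $t$. As $\theta\ge\varepsilon$, letting $t\to-\infty$ shows that it vanishes. The left inequality then gives $\nabla g=0$. So $\theta=1$, a contradiction.

**Step 3: tangent flows.** By Step 2 and (2.4), every tangent flow satisfies $\Delta u_\infty\ge0$ and $v_\infty\ge|t|$. Thus $Z=\Psi(|t|)-u_\infty$ satisfies
$$Z\ge0,\qquad\Delta Z\le0,\qquad Z_t-\Delta Z=\kappa Z,\qquad0\le\kappa\le q_+/|t|.$$
Here $\kappa$ is the slope of $f_\infty$ between $u_\infty$ and $\Psi(|t|)$, or the left derivative if these coincide.

Since $Z$ is both superharmonic and supercaloric,
$$e^{2\sigma\Delta}Z(t-\sigma)\le e^{\sigma\Delta}Z(t-\sigma)\le Z(t)\qquad(\sigma>0).$$
Also $|\nabla e^{\sigma\Delta}\psi|\le C\sigma^{-1/2}e^{2\sigma\Delta}|\psi|$ for any $\psi$. Duhamel's formula on $[2t,t]$ therefore yields
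$$|\nabla Z|\le C|t|^{-1/2}Z.$$

Fix $e\in\mathbb R^n$ and $t_0<0$, and let $W=u_\infty(\cdot+e,\cdot)-u_\infty$. The last estimate gives $W\le\eta Z$ at time $t_0$, with $\eta=C|e||t_0|^{-1/2}$. By convexity of $f_\infty$, we have $W_t-\Delta W=\kappa_eW$ with $0\le\kappa_e\le\kappa$. Both $W$ and $Z$ grow at most linearly, so $W\le\eta Z$ for $t_0\le t<0$.

Letting $t_0\to-\infty$ gives $W\le0$ for every $e$. So $u_\infty$ is independent of $x$, and (2.6) forces $v_\infty=|t|$. ∎

## 4. Expansion in similarity variables

In Sections 4–6, $0$ is a blow-up point of ODE type and only (H) is assumed. The symbol $E(s)$ denotes any quantity bounded by $C\exp(-ce^s)$.

Fix a smooth nondecreasing function $\Phi$ with $\Phi(V)=V-1$ for $V\le2$, and constant for $V\ge3$. Fix $\chi\in C_c^\infty(B_{3R})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{2R}$. For $|x_0|\le R$ and $s\ge s_1$, with $s_1$ large, define
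$$\phi_{x_0}(y,s)=\chi(x)\,\Phi\big(v(x,t)/\tau\big),\qquad x=x_0+ye^{-s/2},\quad\tau=e^{-s}.$$
Write $\phi$ for the function with $x_0=0$. Then $\phi_{x_0}(y,s)=\phi(y+x_0e^{s/2},s)$, and $\|\phi(s)\|\to0$.

The operator $\mathcal L=\Delta-\frac12y\cdot\nabla+1$ is self-adjoint in $L^2(\gamma)$. Its eigenvalues are $1-m/2$ for integers $m\ge0$, with the Hermite polynomials of degree $m$ as eigenfunctions.

Put $N=(\partial_s-\mathcal L)\phi_{x_0}$. By Lemma 1 and (2.1), the functions $\phi_{x_0}$, $\nabla\phi_{x_0}$ and $N$ are uniformly bounded, and $1+\phi_{x_0}\ge c_0$. Moreover,
$$N=-Q(v)\frac{|\nabla\phi_{x_0}|^2}{1+\phi_{x_0}}\quad\text{where }\phi_{x_0}<1\text{ and }|y|<Re^{s/2}. \tag{4.1}$$
Let $\mathbf 1_{\rm far}$ be the indicator of $\{|y|\ge Re^{s/2}\}$. Then
$$|N|\le C\big(|\nabla\phi_{x_0}|^2+\mathbf 1_{\{\phi_{x_0}\ge1\}}+\mathbf 1_{\rm far}\big). \tag{4.2}$$

The following delayed smoothing estimate is of the kind used in [HV].

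**Lemma 6.** *Let $F=|\xi|+|\nabla\xi|$. Suppose that $F\le C$ and $|\xi_s-\mathcal L\xi|\le C(F^2+\mathbf 1_{\rm far})$ on $\mathbb R^n\times[s-4,s]$. Then*
$$\|F(s)\|_8\le C\|\xi(s-4)\|+E(s),\qquad\|(\xi_s-\mathcal L\xi)(s)\|\le C\|\xi(s-4)\|^2+E(s).$$

*Proof.* Let $P_\sigma=e^{\sigma(\mathcal L-1)}$. Nelson's theorem [Ne] states that $\|P_\sigma g\|_{p'}\le\|g\|_p$ if $1<p\le p'\le1+e^\sigma(p-1)$. Mehler's formula gives $\|\nabla P_\sigma g\|_p\le C\sigma^{-1/2}\|g\|_p$ for $p\ge2$.

Set $p(\sigma)=1+e^{\sigma/2}$ and $z(\sigma)=\|F(s-4+\sigma)\|_{p(\sigma)}$. In Duhamel's formula, use each of the two estimates on half of the elapsed time, together with $F^2\le CF$. For $0<\sigma\le4$ this gives
$$z(\sigma)\le C\sigma^{-1/2}\|\xi(s-4)\|+C\int_0^\sigma(\sigma-\sigma')^{-1/2}z(\sigma')\,d\sigma'+E(s).$$
The singular Gronwall inequality and $p(4)>8$ prove the first bound. The second follows from it. ∎

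By (4.2), Lemma 6 applies to $\phi$. Put $\ell(s)=\Lambda(e^{-s})$, so that $\ell'(s)=Q(e^{-s})\in[q_-,q_+]$.

**Proposition 7.** *One of the following holds as $s\to\infty$, with convergence in $L^2(\gamma)$.*

1. *$\ell(s)\phi(s)\to\frac14(|\Pi y|^2-2\operatorname{tr}\Pi)$ for an orthogonal projection $\Pi\ne0$.*
2. *$e^{(m/2-1)s}\phi(s)\to H\ne0$, where $m\ge3$ and $\mathcal LH=(1-m/2)H$.*
3. *$\|\phi(s)\|=O(e^{-\nu s})$ for every $\nu$.*

*Proof.* Let $X(s)=\|\phi(s)\|$. By Lemma 6,
$$\|N(s)\|\le CX(s-4)^2+E(s). \tag{4.3}$$

**Step 1: exponential decay.** Suppose $X=O(e^{-s/8})$, and let $\nu$ be the supremum of the exponential decay rates of $X$. If $\nu=\infty$, we are in case 3.

Otherwise choose $\nu'\in(\nu,2\nu)$ with $2\nu'\notin\mathbb Z$. Then $\|N\|=O(e^{-\nu's})$. Integrating the spectral components gives
$$\phi(s)=\sum_{m/2-1<\nu'}e^{(1-m/2)s}H_m+O(e^{-\nu's}),\qquad\mathcal LH_m=(1-m/2)H_m.$$
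By the definition of $\nu$, some $H_m$ is nonzero. The least such $m$ is at least $3$, since $X\to0$. This is case 2.

From now on, assume that $e^{s/8}X(s)$ is unbounded.

**Step 2: the neutral component dominates.** Define
$$\bar X(s)=\sup_{\sigma\ge s_1}e^{-|s-\sigma|/8}X(\sigma).$$
Then $\bar X\to0$, $e^{s/8}\bar X(s)\to\infty$, and $\bar X(\sigma)\le e^{|s-\sigma|/8}\bar X(s)$. So (4.3) gives $\|N\|\le C\bar X^2$.

Let $\phi^0$ be the projection of $\phi$ onto $\ker\mathcal L$. Integrate the stable part of $\phi$ forward in time and the unstable part backward from infinity. The spectral gap is $1/2$, so $\|\phi-\phi^0\|\le C\bar X^2$. Smoothing over a unit time interval then gives
$$\|\phi-\phi^0\|+\|\nabla(\phi-\phi^0)\|+\|\partial_s\phi^0\|\le C\bar X^2. \tag{4.4}$$

Let $\sigma=\sigma(s)$ attain the supremum defining $\bar X(s)$. Since $e^{s/8}\bar X(s)\le e^{\sigma/8}X(\sigma)$, we have $\sigma\to\infty$. For $r$ between $s$ and $\sigma$ we have $\bar X(r)\le e^{-|r-\sigma|/8}X(\sigma)$. Hence (4.4) yields, for large $s$,
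$$\|\phi^0(s)\|\ge X(\sigma)-CX(\sigma)^2\ge\tfrac12\bar X(s).$$

Write $\phi^0=\frac14(y\cdot Ay-2\operatorname{tr}A)$ with $A(s)$ symmetric. We have shown that the operator norm satisfies $|A(s)|\asymp\bar X(s)>0$.

**Step 3: a recursion with cubic error.** For large integers $j$, put
$$A_j=A(j),\qquad r_j=|A_j|,\qquad\ell_j=\ell(j),\qquad d_j=\ell_{j+1}-\ell_j\in[q_-,q_+].$$
Let $\tilde Q=Q(e^{-s}(1+\phi))$ and $F=|\phi|+|\nabla\phi|$. By (4.1),
$$\big|N+\tilde Q|\nabla\phi|^2\big|\le C(F^3+\mathbf 1_{\rm far}).$$
For $s\in[j,j+1]$, Lemma 6 gives $\|F\|_8\le Cr_j$, and (4.4) gives $\|\nabla\phi-\frac12A_jy\|\le Cr_j^2$. By Hölder's inequality,
$$\int\Big|N+\tfrac14\tilde Q\,|A_jy|^2\Big|(1+|y|^2)\,d\gamma\le Cr_j^3. \tag{4.5}$$

We have no modulus of continuity for $Q$, so we average $\tilde Q$ in time. At fixed $y$,
$$\tilde Q=\partial_s\big[\Lambda(e^{-s}(1+\phi))\big]+\tilde Q\,\frac{\phi_s}{1+\phi},\qquad\big|\Lambda(e^{-s}(1+\phi))-\ell(s)\big|\le C|\phi|.$$
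Multiplying $\phi_s=\mathcal L\phi+N$ by $\phi_s$ and integrating gives
$$\int_j^{j+1}\|\phi_s\|^2ds\le\|\nabla\phi(j)\|^2+\int_j^{j+1}\|\phi+N\|^2ds\le Cr_j^2.$$
It follows that
$$\Big\|\int_j^{j+1}\tilde Q\,ds-d_j\Big\|\le Cr_j.$$

Now project $\int_j^{j+1}N\,ds$ onto $\ker\mathcal L$ and use (4.5). The projection of $\frac14|A_jy|^2$ has matrix $A_j^2$. Therefore
$$A_{j+1}=A_j-d_jA_j^2+O(r_j^3). \tag{4.6}$$

**Step 4: convergence of the matrix.** By Weyl's inequality, each ordered eigenvalue of $A_j$ satisfies
$$\mu_{j+1}=\mu_j-d_j\mu_j^2+O(r_j^3).$$
If the least eigenvalue equalled $-r_j$ for some large $j$, this would persist and $r_j$ would increase from then on. That is impossible, since $r_j\to0$. So $r_j$ is the largest eigenvalue, and $1/r_{j+1}=1/r_j+d_j+o(1)$. Hence $\ell_jr_j\to1$.

Put $B_j=\ell_jA_j$ and $\epsilon_j=d_j/\ell_j\asymp1/j$. Then
$$B_{j+1}=B_j+\epsilon_j(B_j-B_j^2)+O(j^{-2}),$$
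and each ordered eigenvalue $\beta_j$ of $B_j$ satisfies the same recursion.

Let $\Xi(\beta)=\int_0^\beta\operatorname{sign}(z-z^2)\,dz$. For bounded $\beta$ and large $j$, the map $\beta\mapsto\beta+\epsilon_j(\beta-\beta^2)$ is increasing and fixes $0$ and $1$. As $\Xi$ is Lipschitz,
$$\Xi(\beta_{j+1})\ge\Xi(\beta_j)+\epsilon_j|\beta_j-\beta_j^2|-Cj^{-2}.$$
The $\beta_j$ are bounded, so $\sum\epsilon_j|B_j-B_j^2|<\infty$. Thus $B_j$ converges to a symmetric matrix $\Pi$ of norm $1$. Since $\sum\epsilon_j=\infty$, we have $\Pi^2=\Pi$. Together with (4.4), this is case 1. ∎

## 5. The profile in the original variables

In cases 1 and 2 of Proposition 7 we have $\phi(s)/\epsilon(s)\to H$, where $\epsilon(s)=1/\ell(s)$ or $\epsilon(s)=e^{(1-m/2)s}$ respectively. Define
$$P(z)=\int H(y+z)\,d\gamma(y)=(e^\Delta H)(z),\qquad\omega(x)=|x|^2\epsilon(-\log|x|^2).$$

In case 1, $P(z)=|\Pi z|^2/4$ and $\omega(x)=|x|^2/\Lambda(|x|^2)$.

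In case 2, $\omega(x)=|x|^m$. The operator $e^\Delta$ is invertible on polynomials and conjugates $\mathcal L$ to $1-\frac12z\cdot\nabla$. So $P$ is nonzero and homogeneous of degree $m$.

The next proposition therefore gives (I) in case 1 and (II) in case 2, since $P\ge0$ forces $m$ to be even.

**Proposition 8.** *We have $P\ge0$, and as $(x,t)\to(0,T)$,*
$$v(x,t)=\tau+\omega(x)P(x/|x|)+o(\tau+\omega(x)).$$

*Proof.* For $|x|^2\le\tau$ we have $\omega(x)=o(\tau)$, and the formula follows from the definition of ODE type.

It remains to consider sequences $x_k\to0$ with $x_k/|x_k|\to z$. We must show that $P(z)\ge0$ and that the formula holds uniformly for $0<\tau\le|x_k|^2$.

Put $s_k=-\log|x_k|^2$ and $\epsilon_k=\epsilon(s_k)$. The Cauchy–Schwarz inequality gives
$$\|g(\cdot+e)\|_1\le e^{|e|^2/4}\|g\|\qquad(e\in\mathbb R^n). \tag{5.1}$$
Apply this to $\phi^2$, using Lemma 6, and to $\phi/\epsilon-H$. We obtain
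$$\sup_{s_k-4\le s\le s_k}\|\phi_{x_k}(s)\|\le C\epsilon_k,\qquad\mu_k:=\epsilon_k^{-1}\int\phi_{x_k}(s_k)\,d\gamma\to P(z).$$

Fix $\eta\in(0,1)$ with $\eta|\mu_k|\le1/2$, and define $\rho_k$ by $\epsilon_ke^{\rho_k}=\eta$. For $-4\le r\le\rho_k$, set
$$\xi(r)=\phi_{x_k}(s_k+r)-\mu_k\epsilon_ke^r,\qquad Y(r)=\|\xi(r)\|.$$
Then $\xi_r-\mathcal L\xi=N$, and $\phi_{x_k}\ge1$ implies $\xi\ge1/2$. By (4.2), Lemma 6 applies to $\xi$.

The function $\xi(0)$ has mean zero, and $E(s_k)\le\epsilon_k^2$ for large $k$. Duhamel's formula gives
$$Y(r)\le C\epsilon_ke^{r/2}+C\int_0^re^{r-r'}\big(Y(r'-4)^2+\epsilon_k^2\big)dr'\qquad(0\le r\le\rho_k).$$
Fix a large constant $M$. As long as $Y\le M\epsilon_ke^{r/2}$, the integral term is at most $CM^2\epsilon_k^2\,re^r$. This is $o(\epsilon_ke^{r/2})$ uniformly, because $\epsilon_k\rho_ke^{\rho_k/2}\to0$. By continuity,
$$Y(r)\le M\epsilon_ke^{r/2}\le M\sqrt{\epsilon_k}\qquad(0\le r\le\rho_k).$$

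Since $\nabla\xi$ is bounded, $\xi\to0$ locally uniformly in $y$, uniformly in $r\in[0,\rho_k]$. Let $\lambda_k=e^{-s_k-\rho_k}=\omega(x_k)/\eta$. We have proved that
$$v(x_k+y\sqrt\tau,\,T-\tau)=\tau+\mu_k\omega(x_k)+o(\tau)$$
uniformly for $\lambda_k\le\tau\le|x_k|^2$ and bounded $y$.

At $\tau=\lambda_k$, this is the hypothesis of Lemma 3 with $b=\eta P(z)$. That lemma gives $P(z)\ge0$ and
$$v(x_k,T-\tau)=\tau+P(z)\omega(x_k)+o(\omega(x_k))$$
uniformly for $0<\tau\le\lambda_k$. ∎

## 6. Decay of infinite order

The next proposition completes the proof of Theorem C.

**Proposition 9.** *In case 3 of Proposition 7, $S$ contains a neighbourhood of $0$.*

*Proof.* **Step 1: doubly exponential decay.** Let
$$M(\nu)=\max\Big\{\nu^\nu,\ \sup_{s\ge s_1}e^{\nu s}X(s)\Big\}<\infty.$$
Take $\nu=\nu_j=2^j/3$ with $j\ge2$. Then $-\nu$ is at distance at least $1/6$ from the spectrum of $\mathcal L$.

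Integrate the modes below $-\nu$ forward from $s_2=s_1+4$, and the other modes backward from infinity. For $s\geq s_2$ this gives
$$e^{\nu s}X(s)\le e^{\nu s_2}X(s_2)+\int_{s_2}^\infty e^{-|s-\sigma|/6}e^{\nu\sigma}\|N(\sigma)\|\,d\sigma.$$
By (4.3) and the bound $\sup_\sigma e^{\nu\sigma}E(\sigma)\le(C\nu)^\nu$, we get $M(\nu)\le e^{C\nu}M(\nu/2)^2$.

Iterating gives $\log M(\nu_j)\le Cj\nu_j$, so $X(s)\le\exp(\nu_j(Cj-s))$. Taking $j=\lfloor s/(2C)\rfloor$, we obtain
$$X(s)\le\exp(-e^{cs})\quad\text{for large }s. \tag{6.1}$$

**Step 2: improving the exponent.** In the variables $(y,s)$ centred at $0$, let $\zeta=\chi(x)(G^{-1}(\tau)-u)=\chi\int_\tau^vh$. By (2.2),
$$e^{-Cs}|\phi|\le|\zeta|\le e^{Cs}|\phi|.$$
The slope of $f$ between $u$ and $G^{-1}(\tau)$ is at most $q_+/(c_0\tau)$ in modulus. The cut-off terms are bounded by $e^{Cs}\mathbf 1_{\rm far}$. Hence
$$\|\zeta_s-\mathcal L\zeta\|\le C_1\|\zeta\|+E(s).$$

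We use a standard Carleman inequality. If $w$ has compact support in $s$ and $g=g(s)$ is smooth, expanding the square and using self-adjointness gives
$$\int\|w_s-(\mathcal L+g')w\|^2ds\ge\int g''\|w\|^2ds.$$
Take $g=(C_1^2+1)s^2+\nu s$ with $\nu\ge1$. Take $w=e^g\vartheta(s)\zeta$, where $\vartheta=0$ near $s_1$ and $\vartheta=1$ for $s\ge s_1+1$. A further cut-off at infinity can be removed by (6.1). Absorbing the term with $C_1$, we find
$$\int_{s_1+1}^\infty e^{2g}\|\zeta\|^2ds\le\int_{s_1}^\infty e^{2g}E(s)\,ds\le C(C_2\nu)^{2\nu},$$
with constants independent of $\nu$.

Thus $\int_s^{s+1}\|\zeta\|^2\le C(C_2\nu e^{-s})^{2\nu}$. Choose $\nu=e^{s-1}/C_2$. It follows that $X(s)\le\exp(-c_2e^s)$ along a sequence $s\to\infty$, for some $c_2>0$.

**Step 3: nearby points blow up.** Let $|x_0|\le R$ and $|x_0|^2<4c_2$. By (5.1), $\|\phi_{x_0}(s)\|_1\to0$ along this sequence. If $x_0\notin S$, then $\phi_{x_0}\to\Phi(3)\ge1$ locally uniformly, a contradiction. ∎

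## 7. Proofs of Theorems A and B

### Proof of Theorem A

In case (b), $uf'/f\to p=q/(q-1)$ and $(n-2)p<n+2$. So $f$ is regularly varying with Sobolev subcritical index. For such $f$, Souplet's universal estimate [S, Section 3, Theorem 1] states that every positive solution satisfies
$$\frac{f(u)}u\le C\big(1+t^{-1}+(T-t)^{-1}+\operatorname{dist}(x,\partial\Omega)^{-2}\big)\quad\text{where }u\ge1.$$
Since $fG/u\to q-1$, all blow-up points are of type I. By Propositions 4 and 5, every blow-up point is of ODE type in each of the cases (a), (b), (c).

By Theorem C, it remains to show that $S$ has empty interior. Suppose not. As $\Omega$ is connected and $S\ne\Omega$, there is an open ball $B\subset S$ with a boundary point $a\in S$ that is not interior to $S$. Theorem C gives (I) or (II) at $a$.

But $G(u(x,t))\to0$ as $t\to T$ for every $x\in B$. So the polynomial $|\Pi x|^2$ or $P(x)$ vanishes on an open half-space. It then vanishes identically, a contradiction. ∎

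### Proof of Theorem B

**Step 1: an auxiliary function.** There is a positive, increasing, convex $C^2$ function $g$, defined for large $u$, such that for some $c>0$,
$$g\ge cfG^{1/4},\qquad g'\le f',\qquad fg'\le(1-c)f'g. \tag{7.1}$$

If $f'G\to q$, take $g'=G^{-3/4}$. L'Hôpital's rule gives $g\sim fG^{1/4}/(q-\frac14)$, and (7.1) follows.

If $f$ is $C^2$ and convex near infinity, take $g=\int_{M_0}^u(f')^{3/4}$ with $M_0$ large. Define $\tilde u<u$ by $G(\tilde u)=(2q_+/q_-)G(u)$, where $q_-\le f'G\le q_+$ near infinity. Then $f'(\tilde u)\le f'(u)/2$ and $f(\tilde u)\ge cf(u)$. Hence, for large $u$,
$$f'(u)^{1/4}g(u)\ge f(u)-f(M_0)+(2^{1/4}-1)\big(f(\tilde u)-f(M_0)\big)\ge(1+c')f(u).$$
Since $f'\asymp1/G\to\infty$, this gives (7.1).

**Step 2: a lower bound for $v$.** We localize the argument of [FM]. Let $B_\rho\Subset\Omega$ and $B^+=B_\rho\cap\{x_1>0\}$. Let $\Theta=d(r)x_1/r>0$ be the first Dirichlet eigenfunction of $B^+$, with eigenvalue $\kappa$. The derivative $d'$ is bounded, and $d(r)\ge cr$ for $r\le\rho/2$.

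Since $f'$ is bounded below, the strong maximum principle, Hopf's lemma and comparison give $-u_{x_1}\ge c\Theta$ on $B^+\times[t_1,T)$ for some $t_1<T$.

Put $J=u_{x_1}+\varepsilon\Theta g(u)$. Using $\nabla\Theta\cdot\nabla u=d'u_{x_1}$ and $g''\ge0$, we find
$$J_t-\Delta J-(f'-2\varepsilon d'g')J\le-\varepsilon\Theta\,(f'g-fg'-2\varepsilon d'gg'-\kappa g).$$
Take $M>u(0,t_1)$ large, and then $\varepsilon$ small. By (7.1), the right side is nonpositive where $u>M$. Also $J\le0$ where $u=M$ or $\Theta=0$. So $J\le0$ where $u\ge M$.

Combining this with $-u_{x_1}\ge c\Theta$ on $\{u\le M\}$, we get $v_r\ge crv^{1/4}$ for $r\le\rho/2$. Integration gives
$$v(x,t)\ge c|x|^{8/3}\qquad(|x|\le\rho/2,\ t_1\le t<T). \tag{7.2}$$
In particular, $S=\{0\}$.

**Step 3: if $n=1$, then $u_t\ge0$ near $(0,T)$.** This is the intersection argument of [GP]. Let $M_1=\|u(\cdot,t_1)\|_{C^1([-\rho,\rho])}$. Suppose that $|x_0|\le\rho/2$, $t_0>t_1$, and $u(x_0,t_0)$ is large.

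Let $U$ be the solution of $U''+f(U)=0$ tangent to $u(\cdot,t_0)$ at $x_0$. It is concave on its positivity interval $I$, with maximum $m\ge u(x_0,t_0)$, and $|I|\le4\sqrt{m/f(m/2)}$. For large $m$, therefore, $I\subset(-\rho,\rho)$, and $|U'|>M_1$ wherever $U\le M_1$.

Thus $u-U$ has exactly two zeros in $I$ at time $t_1$, and it is always positive on $\partial I$. By Sturm's theorem, it has at most two sign changes at time $t_0$. If $(u-U)_{xx}(x_0,t_0)<0$, then a small vertical shift $u-U+\delta$ would have four sign changes; in particular $u(\cdot,t_0)-U$ would have at least three zeros. This is impossible, because the number of zeros is also nonincreasing in time [A]. Hence $u_t=(u-U)_{xx}\ge0$ at $(x_0,t_0)$.

So $u_t\ge0$ wherever $|x|\le\rho/2$, $t>t_1$ and $u$ exceeds a fixed level. At some time $u$ exceeds that level on a neighbourhood of $0$, and it then stays above it.

**Step 4: conclusion.** Theorem A now applies in a small cylinder around $(0,T)$. The bound (7.2) excludes (II). In (I), radial symmetry forces $\Pi$ to be the identity. This is (1.2). ∎
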